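\documentclass[aps,prb,onecolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\begin{document}

\title{Absence of Phase Separation in the Attractive Hubbard Model\\ in Any Dimension at Finite Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the density of the one-band attractive Hubbard model on $\mathbb Z^d$ is a continuous function of the chemical potential. This holds in every dimension, at every nonzero temperature, for every coupling strength and for real finite-range hopping. Hence there is no phase separation at any filling, whether or not the system is superconducting. It follows that the half-filled repulsive model with bipartite hopping has no magnetization jump at any field.
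\end{abstract}

\pacs{71.10.Fd, 64.75.-g, 05.30.Fk}
\maketitle

Phase separation is observed in oxygen-doped $\mathrm{La_2CuO_4}$ \cite{jorg} and in polarized atomic Fermi gases \cite{part}. It also appears in the normal-state solution of the attractive Hubbard model within dynamical mean-field theory \cite{ccg}. Whether the one-band model really separates into phases of different density has mostly been examined numerically \cite{msd}. The susceptibility bounds of Kubo and Kishi \cite{kk} give continuity of the density at half filling for the repulsive model on bipartite lattices, a connection discussed by Au, Zhao and Nieh \cite{azn}. Su \cite{su} used Ghosh's inequality \cite{ghosh} to obtain continuity at half filling, for both signs of $U$, in one and two dimensions. He further asserted that the square-lattice model has no phase separation at any filling when $T>0$. That assertion rests on the formula $\rho=1+C(T)\tanh\beta(\mu-U/2)$, chosen as one solution of a symmetry relation. The formula cannot be correct: as $\mu\to-\infty$ it forces $C=1$ and gives $\rho\sim e^{2\beta\mu}$, whereas the fugacity expansion gives $\rho\sim e^{\beta\mu}$. Recently Rayudu, Misawa, Zhao and Takahashi \cite{rmzt} proved a Lee--Yang theorem for fermions, which excludes phase transitions of the attractive model in a nonzero pairing field. This leaves the physical case of zero field undecided. Nor can the Lee--Yang property decide it alone: the isotropic Heisenberg ferromagnet has that property, yet as a gas of hard-core bosons it has a density jump wherever it is magnetized.

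In this paper we settle the question for attractive interaction at $T>0$. The proof covers all fillings and all dimensions, and it does not use the absence of long-range order. It thus establishes the attractive half of the assertion in Ref.~\cite{su} and extends it to three and more dimensions. The doped repulsive model is not covered.

We take a periodic box in $\mathbb Z^d$ with $V$ sites and the Hamiltonian
\begin{equation}
H=-\sum_{x,y}t_{x-y}\,(c^\dagger_{x\up}c_{y\up}+c^\dagger_{x\dn}c_{y\dn})+U\sum_xD_x-\mu\sum_xn_x .
\end{equation}
Here $n_x=n_{x\up}+n_{x\dn}$, $P_x=c_{x\dn}c_{x\up}$ and $D_x=P_x^\dagger P_x$. The amplitudes $t_r=t_{-r}$ are real, $t_0=0$, and the set $\mathcal E=\{r:t_r\ne0\}$ is finite and generates $\mathbb Z^d$. We write $\sigma^a_x=c_x^\dagger\sigma^ac_x$ with Pauli matrices $\sigma^a$, $\Delta=\sum_x(P_x+P_x^\dagger)$, and $Z_0=\Tr e^{-\beta H}$.

\medskip\noindent{\it Theorem.} For all $d\ge1$, $U<0$ and $0<\beta<\infty$, the pressure $p(\mu)=\lim_V(\beta V)^{-1}\ln Z_0$ is differentiable at every real $\mu$. Hence the density $\rho=p'(\mu)$ is continuous, and the free energy is a strictly convex function of the density.
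\medskip

The proof is by contradiction. If two densities coexist, a weak long-range attraction favors the two extreme phases over all others. It then produces a corner in the pressure even in a weak pairing field, provided that field is weaker still. (Selecting phases by long-range products of observables is an idea of Israel \cite{israel}.) The Lee--Yang theorem forbids such a corner, but it does not apply to this attraction. We shall imitate the attraction, to first order, by random perturbations to which the theorem does apply. Random potentials exchange it for a short-range attraction, and random imaginary magnetic pulses generate the latter.

We use the following standard facts \cite{am}. The translation-invariant equilibrium states of $H$ form a compact convex set $K$ whose extreme points are ergodic. They satisfy the KMS condition, so $\omega([H,A])=0$ for $\omega\in K$ and local $A$. Let $\omega[\Phi]$ denote the expectation per site of a translation-invariant sum $\Phi$, and put
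\[
\cL(Z)=(sV)^{-1}\ln(|Z|/Z_0),
\]
where $s>0$ is a small parameter. For Hermitian $\Phi$ of finite range,
\begin{equation}\label{tangent}
\lim_{s\to0}\lim_{V\to\infty}\cL\big(\Tr e^{-\beta H+s\Phi}\big)=\max_{\omega\in K}\omega[\Phi].
\end{equation}
We write $A\lesssim B$ for an inequality that holds up to an error vanishing in this double limit. All such errors below are uniform when the parameters range over fixed bounded sets. Constants $C$ never depend on $s$ or $V$.

Suppose that the one-sided derivatives of $p$ at $\mu$ are $\rho_0\pm\delta$, with $0<\delta\le1$. Put $\tilde n_x=n_x-\rho_0$ and $\tilde N=\sum_x\tilde n_x$. By (\ref{tangent}), $\omega[\tilde N]$ ranges over $[-\delta,\delta]$ on $K$.

Three lemmas will be needed. The first is a form of the Lee--Yang theorem of Ref.~\cite{rmzt} that allows non-Hermitian, time-dependent generators. Its proof uses the indefinite form of Refs.~\cite{rmzt,wei}, Kramers positivity \cite{wz}, and the lemma of Lieb and Sokal \cite{ls}.

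Let $\Theta$ be the antilinear time reversal on one-particle vectors, $\Theta e_{x\up}=e_{x\dn}$ and $\Theta e_{x\dn}=-e_{x\up}$. Put $b^\dagger(\phi)=c^\dagger(\phi)c^\dagger(\Theta\phi)$, so that $P_x^\dagger=b^\dagger(e_{x\up})$. Let $\cC$ be the convex cone generated by the real constants, the one-body operators $c^\dagger hc$ with $h\Theta=\Theta h$, and the products $b^\dagger(\phi)b(\psi)$. It contains $-H$, $\pm n_x$ and $\pm i\sigma^a_x$.

\medskip\noindent{\it Lemma 1.} Let $M$ be a finite product of exponentials of elements of $\cC$. For $A\in\cC$ and $\lambda>0$ put $Z(w,\lambda)=\Tr[M\exp(A+\sum_xw_xn_x+\lambda\Delta)]$.

(a) $Z\ge0$ for real $w$.

(b) In the domain where all $|\im w_x|<\lambda$, either $Z$ has no zeros or it vanishes identically.

(c) If all $w_x$ have the same imaginary part $\nu$, with $|\nu|<\lambda$, then $|Z(w,\lambda)|\le Z(\re w,\lambda+|\nu|)$.

\medskip\noindent{\it Proof.} On the linear operators $v=c^\dagger(f)+c(\Theta f')$ define $q(v)=\re\langle f',f\rangle$. Consider the flow $\dot v=[B,v]$ for a quadratic $B$, and let $\pi_\phi=|\phi\rangle\langle\phi|+|\Theta\phi\rangle\langle\Theta\phi|$. The anticommutation relations give
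\[
\begin{array}{lll}
B=c^\dagger hc,\ h\Theta=\Theta h: & \dot f=hf,\ \dot f'=-h^\dagger f', & \dot q=0;\\
B=z\,b^\dagger(\phi): & \dot f=z\pi_\phi f',\ \dot f'=0, & \dot q=\re z\,\langle f',\pi_\phi f'\rangle;\\
B=z\,b(\phi): & \dot f=0,\ \dot f'=z\pi_\phi f, & \dot q=\re z\,\langle f,\pi_\phi f\rangle;\\
B=w\,n_x: & \dot f_x=wf_x,\ \dot f_x'=-wf'_x, & \dot q=-2\im w\,\im\langle f'_x,f_x\rangle .
\end{array}
\]
Call $e^B$ allowed if $\dot q\ge0$, and strict if $\dot q>0$ for $v\neq0$. The factors $1+zb^\dagger(\phi)$ and $1+zb(\phi)$ are allowed for $\re z\ge0$. The factor $\exp(\sum w_xn_x+\lambda\Delta)$ is strict in the domain of (b). For a product $G$ of exponentials of quadratic operators, $(\Tr G)^2$ is a nonzero multiple of $\det(1+R)$, where $Rv=GvG^{-1}$ \cite{klich}. If all factors are allowed and one is strict, then $q(Rv)>q(v)$ for $v\ne0$. Thus $Rv\ne-v$, and $\Tr G\neq0$.

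The trace stays nonzero if we also insert factors $1+\gamma b^\dagger(\phi)b(\psi)$ with $\gamma>0$. We use induction on their number. Replace one of them by $[1+zb^\dagger(\phi)][1+z'b(\psi)]$. After normalization the trace is $1+k_1z+k_2z'+k_3zz'$, and it has no zeros for $\re z,\re z'\ge0$. Taking $z=0$ shows that $k_2=0$ or $\re k_2>0$. If $1+\gamma k_3$ were zero, the polynomial would vanish at $z=(1+k_2z')/(z'/\gamma-k_1)$. This has positive real part for large real $z'$, which is a contradiction.

Trotter's formula and Hurwitz's theorem now give (b). For real $w$ the Trotter products commute with time reversal, so their traces are real. They can be deformed to $\Tr e^{\epsilon\Delta}>0$ without vanishing, which gives (a).

For (c), let $E_x^\pm=P_x+P_x^\dagger\pm i(n_x-1)$. These square to zero, and $\exp(aE_x^\pm)=1+aE^\pm_x$ is allowed for $\re a\ge0$. Moreover
\[
i\nu\sum_x(n_x-1)+\lambda\Delta=\sum_x(a_+E^+_x+a_-E^-_x),\qquad a_\pm=(\lambda\pm\nu)/2 .
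\]
With an extra factor $e^{\epsilon\Delta}$, the Trotter approximants are polynomials in $a_\pm$ without zeros for $\re a_\pm\ge0$. Their moduli are therefore nondecreasing in each $a_\pm\ge0$. Raise the smaller of $a_\pm$ to the larger and pass to the limit. $\square$
\medskip

The second lemma collects estimates for weak extensive perturbations. For a sum $\Phi=\sum_X\Phi_X$ of even operators localized in sets $X$, put $\|\Phi\|_\kappa=\max_x\sum_{X\ni x}e^{\kappa|X|}\|\Phi_X\|$. We call $\Phi$ bounded if this norm is bounded uniformly in $V$ and $s$ for some $\kappa>0$. Then $\|\Phi\|\le CV$. For $\kappa'<\kappa$ one has the standard estimate \cite{adhh}
\begin{equation}\label{comm}
\|\ad_\Phi^{\,n}\Psi\|_{\kappa'}\le n!\,(C_{\kappa,\kappa'}\|\Phi\|_\kappa)^n\|\Psi\|_\kappa .
\end{equation}
In particular, imaginary-time evolution is analytic in these norms for short times.

\medskip\noindent{\it Lemma 2.} Let all sums below be bounded, and let all products have a fixed number of factors.

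(a) Let $\Pi(\epsilon)$ be a product of factors $\exp(\epsilon\Phi+\epsilon^2\Phi')$. If $\Pi=1+O(\epsilon^n)$ as a power series, then $\|\Pi^{\pm1}\|\le\exp(C\epsilon^nV)$ for small $\epsilon>0$.

(b) Let $\Pi$ be a product of factors $\exp(\sqrt s\sum_j\zeta_jA_j)$ and $\exp(sB)$. The $\zeta_j$ are independent uniform signs, with a fixed number attached to each site, and they count as operators at their sites. Then $\E\,\Pi=e^{s\Psi}\mathcal R$, where $s\Psi$ is the term of order $s$ in $\E\,\Pi$ and $\|\mathcal R\|\le\exp(Cs^{3/2}V)$.

(c) With $\re A=(A+A^\dagger)/2$, the trace norm obeys
\[
\|e^{-\beta H+s\Phi}e^{s\Psi}\|_1\le e^{Cs^2V}\max_{0\le t\le\beta}\Tr\exp\{-\beta H+s\re(\Phi+\Psi+t[\Psi,H])\}.
\]

\noindent{\it Proof.} (a) By (\ref{comm}), $\Pi'\Pi^{-1}$ is analytic, with norm at most $CV$, in a disc independent of $V$. It vanishes to order $n-1$ at the origin. Apply the Schwarz lemma and integrate.

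(b) Represent $\zeta_j$ as $a_j+a_j^\dagger$ on an auxiliary two-level system, so that $\E$ is the vacuum expectation. Put $\epsilon=\sqrt s$. Let $A^+$ and $A^-$ collect the terms with $a^\dagger$ and with $a$ from all the exponents. Then $e^{-\epsilon A^+}\Pi e^{-\epsilon A^-}=1+\epsilon^2\Gamma+O(\epsilon^3)$. Here $\Gamma$ is a sum of the $B$'s and of commutators, so it is bounded. Split it as $\Gamma^++\Gamma^0+\Gamma^-$, whose parts raise, preserve and lower the auxiliary particle number. By (a),
\[
\Pi=e^{\epsilon A^+}e^{s\Gamma^+}e^{s\Gamma^0}\,\mathcal R'\,e^{s\Gamma^-}e^{\epsilon A^-},\qquad\|\mathcal R'\|\le e^{C\epsilon^3V}.
\]
The four outer factors drop out in the vacuum. Finally $\langle0|e^{s\Gamma^0}=e^{s\Psi}\langle0|$ with $\Psi=\langle0|\Gamma^0|0\rangle$.

(c) The operator $u(t)=e^{-t(H-s\Phi/\beta)}e^{ts\Psi/\beta}$ satisfies $\beta u'=u\,\mathcal G(t)$. By (\ref{comm}), $\mathcal G=-\beta H+s(\Phi+\Psi+t[\Psi,H])+O(s^2V)$. Write $u(\beta)$ as a limit of products of $n$ factors $e^{\mathcal G(t_k)/n}$. Then use H\"older's inequality and the Schatten-norm bound $\|e^A\|_n\le\|e^{\re A}\|_n$ \cite{bhatia}. $\square$
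\medskip

We note three consequences. First, let $A$ and $B$ be Hermitian, and equal to $O(\sqrt s)$ and $O(s)$ times bounded sums. By (a), the operators $e^{A/2}e^Be^{A/2}$, $e^{B/2}e^Ae^{B/2}$ and $e^{A+B}$ bound one another up to factors $\exp(Cs^{3/2}V)$. We call this rearrangement. Second, for Hermitian $\Phi$ and $\Psi$ the commutator in (c) drops out. With the Golden--Thompson inequality this gives
\begin{equation}\label{merge}
\ln\Tr e^{-\beta H+s\Phi}e^{s\Psi}=\ln\Tr e^{-\beta H+s\Phi+s\Psi}+O(s^2V).
\end{equation}
Third, let $\Phi$ and $\Psi'$ be translation invariant and of finite range, and let $\|\Psi-\Psi'\|_\kappa\le\eta$. Commutators with $H$ vanish on $K$, so (c) and (\ref{tangent}) give, for $\mathcal R$ as in (b),
\begin{equation}\label{upper}
\cL\big(\Tr e^{-\beta H+s\Phi}e^{s\Psi}\mathcal R\big)\lesssim\max_{\omega\in K}\re\omega[\Phi+\Psi']+C\eta .
\end{equation}
The constant in (\ref{upper}) depends only on $\beta$, $H$ and $\kappa$.

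The third lemma concerns two uncoupled copies of the system.

\medskip\noindent{\it Lemma 3.} Let $\Omega$ be a translation-invariant equilibrium state of $H_2=H\otimes1+1\otimes H$. Then $\Omega([H,A]\otimes B)=\Omega(A\otimes[H,B])=0$ for even local $A$ and $B$. Also $\Omega(\sigma_x^a\otimes\sigma_x^a)=0$.

\medskip\noindent{\it Proof.} Let $B(t)$ be the real-time evolution of $B$. Since $A\otimes1$ commutes with $1\otimes B(t)$, the KMS condition extends $\Omega(A\otimes B(t))$ to a bounded entire function of period $i\beta$. That function is constant. This and the symmetric argument prove the first claim.

For the second we use Gaussian domination for $U<0$ \cite{kk}: for real $h_x$,
\[
\Tr\exp\Big(-\beta H+\sum_x h_x\sigma^a_x\Big)\le Z_0\exp\Big(\sum_x h_x^2/2\beta|U|\Big).
\]
Apply the Golden--Thompson inequality, and expand the second copy in a joint eigenbasis of the $\sigma_x^a$. Together with (\ref{merge}) this gives, for small real $\theta$,
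\[
\Tr e^{-\beta H_2+\theta\sum\sigma^a_x\otimes\sigma^a_x}\le Z_0\max_{|h_x|\le|\theta|}\Tr e^{-\beta H}e^{\sum h_x\sigma_x^a}\le Z_0^2e^{C\theta^2V}.
\]
Now use (\ref{tangent}) for $H_2$, with both signs of $\theta$. $\square$
\medskip

We now construct the perturbation, beginning with the long-range attraction
\[
S_\ell=\sum_x\Big(\ell^{-d}\sum_{y\in x+[0,\ell)^d}\tilde n_y\Big)^2 .
\]
For every $k>0$ and $\ell$ it has a decomposition
\begin{equation}\label{split}
kS_\ell=Q+\frac12\sum_jX_j^2,\qquad Q=g\sum_x\sum_{r\in\mathcal E}n_xn_{x+r}+\sum_x(g_0+g_1n_x+g_2D_x).
\end{equation}
Here $g>0$ and the $g_i$ are real. The $X_j$ are the translates of finitely many real local combinations of the $n_y$, each with coefficients summing to zero.

To see this, write the square of a box average as the average of $\tilde n_y^2$ minus half the average of $(n_y-n_{y'})^2$. Join $y$ to $y'$ by $m$ steps from $\mathcal E$, with density increments $\nabla_1,\dots,\nabla_m$. Then
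\[
-(n_y-n_{y'})^2=-m\sum_i\nabla_i^2+\sum_{i<i'}(\nabla_i-\nabla_{i'})^2 .
\]
Sum over translations. Add and subtract further squares so that every $(n_x-n_{x+r})^2$ has the same coefficient $-g/2$. Since $n_x^2=n_x+2D_x$, this gives (\ref{split}).

Next we express the attraction in $Q$ through elements of $\cC$. Fix $x\ne y$ and let $\phi=e_{y\up}$. Let $\phi_0=e_{x\up}$ and $\phi_a=i\sigma^ae_{x\up}$ for $a=1,2,3$. Define $B_a$ by
\[
b^\dagger(\phi\pm\phi_a)=P_x^\dagger+P_y^\dagger\pm B_a^\dagger .
\]
The four $B^\dagger_a$ create the singlet and the three triplet states with one fermion on each site. These states are orthogonal and have squared norm $2$, so $\sum_aB_a^\dagger B_a=2n_xn_y$. The operators
\[
L_a^\pm(x,y)=(P_x^\dagger+P_y^\dagger)(P_x+P_y)\pm B_a^\dagger B_a=\frac12\sum_{\epsilon=\pm1}b^\dagger(\phi+\epsilon\phi_a)\,b(\phi\pm\epsilon\phi_a)
\]
belong to $\cC$, and
\begin{equation}\label{nn}
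2n_xn_y=L_0^++L_2^+-L_1^--L_3^- .
\end{equation}

The two negative terms in (\ref{nn}) will be supplied by the magnetic pulses. Fix $x$ and $a\in\{1,3\}$. Abbreviate $\sigma=\sigma_x^a$, $\sigma(t)=e^{tH}\sigma e^{-tH}$ and $J=[H,i\sigma]$. For small $\tau>0$ put
\begin{align}
\Psi^a_x&=\tau^{-3}\Big\{\sigma(2\tau)\sigma-4\sigma(\tau)\sigma-\tfrac12\sigma(2\tau)^2-2\sigma(\tau)^2-\tfrac52\sigma^2\Big\},\label{psi}\\
G^a_x&=8\tau^{-3}\sigma^2-\tau^{-2}[J,i\sigma]-\tfrac13[J,[J,H]] .\label{Gdef}
\end{align}
Let $\equiv$ denote equality up to commutators of $H$ with local operators. Taylor expansion gives
\[
\Psi_x^a\equiv-8\tau^{-3}\sigma^2-2\tau^{-2}[H,\sigma]\sigma+\tfrac23(\ad_H^3\sigma)\sigma+O(\tau).
\]
Repeated use of $[H,A]B\equiv-A[H,B]$ gives $[H,\sigma]\sigma\equiv-\frac12[J,i\sigma]$ and $(\ad_H^3\sigma)\sigma\equiv\frac12[J,[J,H]]$. Therefore
\begin{equation}\label{null}
G^a_x+\Psi_x^a\equiv O(\tau),
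\end{equation}
where, after summation over $x$, the remainder is $O(\tau)$ in a norm $\|\cdot\|_\kappa$.

Let $\cC'$ be the sum of $\cC$ and the real span of the $D_y$. Let $\overline{\cC'}$ consist of limits of elements of $\cC'$ localized in a fixed finite region. The operator $J=c^\dagger\mathsf jc$ is a Hermitian one-body operator with $\mathsf j\Theta=\Theta\mathsf j$. Thus, for real $\theta$ and $\phi=e_{y\up}$,
\[
e^{\theta J}D_ye^{-\theta J}=b^\dagger(e^{\theta\mathsf j}\phi)\,b(e^{-\theta\mathsf j}\phi)\in\cC .
\]
Taking second differences shows that $[J,[J,D_y]]\in\overline{\cC'}$, which we use for $y=x$. For $y\ne x$ we have $\mathsf j\phi=t_{x-y}\phi_a$, and the coefficient of $\theta^2$ is
\[
\tfrac12[J,[J,D_y]]=t_{x-y}^2\,(L_a^--D_x-D_y)+\tfrac12\frac{d}{d\theta}\,b^\dagger(\phi+\theta\mathsf j^2\phi)\,b(\phi+\theta\mathsf j^2\phi)\Big|_{\theta=0}.
\]
The last term lies in $\overline{\cC'}$, by taking first differences. Since $\sigma^2=n_x-2D_x$, the remaining terms of (\ref{Gdef}) lie in $\cC'$. As $U<0$, we conclude that
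\begin{equation}\label{gain}
G^a_x\in\tfrac23|U|\sum_{y\neq x}t_{x-y}^2L_a^-(x,y)+\overline{\cC'} .
\end{equation}
Change each $G^a_x$ locally by at most $\tau$ in norm, in the same way at every site, so that (\ref{gain}) holds with $\cC'$ in place of its closure. This preserves (\ref{null}). Choose $\gamma$ with $\frac23\gamma|U|t_r^2\ge g/2$ for all $r\in\mathcal E$, and put $G=\gamma\sum_x(G_x^1+G_x^3)$. By (\ref{nn}), $Q+z^2G\in\cC'$ for real $z\ge1$. For complex $z$ define
\[
-\beta H_z=-\beta H+s(Q+z^2G).
\]
For small $s$ the term $\beta|U|\sum D_x$ absorbs the negative multiples of $D_x$. Hence $-H_z\in\cC$ for $1\le z\le2$.

Take independent uniform signs $\xi_j$, $\zeta_{xa}$ and $\zeta'_{xa}$, where $a=1,3$. Put $\epsilon=z(\gamma s/\tau^3)^{1/2}$ and
\begin{gather*}
Y_2=e^{i\epsilon\sum\zeta_{xa}\sigma_x^a},\qquad Y_1=e^{2i\epsilon\sum\zeta'_{xa}\sigma_x^a},\qquad Y_0=e^{i\epsilon\sum(2\zeta'_{xa}-\zeta_{xa})\sigma_x^a},\\
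v=\sqrt s\sum_j\xi_jX_j,\qquad W=s(\alpha\tilde N+\lambda\Delta).
\end{gather*}
Our random partition function is
\begin{equation}\label{Z}
Z(z,\alpha,\lambda)=\Tr\big[e^{-(\beta-2\tau)H_z}\,Y_2\,e^{-\tau H_z}\,Y_1\,e^{-\tau H_z}\,Y_0\;e^{v/2}e^We^{v/2}\big].
\end{equation}
It is entire in $z$ and $\alpha$. For $1\le z\le2$ it satisfies Lemma 1. For $z=0$ the pulses are absent and $H_0$ is Hermitian. We shall compare it with
\[
F(\alpha,\lambda)=\max_{\omega\in K}\omega[kS_\ell+\alpha\tilde N+\lambda\Delta].
\]
In the three bounds that follow, $\alpha$ is real and $\lambda>0$.

The first bound is
\begin{equation}\label{b1}
\E\,\cL(Z(z,\alpha,\lambda))\lesssim F(\alpha,\lambda)+Cz^2\tau\qquad(z=0\ \text{or}\ 1\le z\le2),
\end{equation}
with $C$ independent of $\tau$. Indeed $Z\ge0$ for these $z$, so $\E\ln Z\le\ln\E Z$. Move all the evolution operators in (\ref{Z}) to the left. This replaces $\sigma$ in $Y_2$ and $Y_1$ by its evolution under $H_z$ for times $2\tau$ and $\tau$. By (\ref{comm}), that evolution differs by $O(s)$ from the evolution under $H$. Lemma 2(b) then gives $\E Z=\Tr e^{-\beta H_z}e^{s\Psi}\mathcal R$, with
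\[
\Psi=z^2\gamma\sum_x(\Psi_x^1+\Psi_x^3)+\frac12\sum_jX_j^2+\alpha\tilde N+\lambda\Delta+O(s).
\]
Replace (\ref{psi}) by its Taylor polynomial, with error $O(\tau)$. Then (\ref{upper}), (\ref{null}) and (\ref{split}) give (\ref{b1}).

The second bound is cruder but holds for complex $z$:
\begin{equation}\label{b2}
\E\,\cL(Z(z,\alpha,\lambda))\lesssim C_1+CR^2\tau\qquad(|z|\le R),
\end{equation}
where $C_1$ and $C$ are independent of both $R$ and $\tau$. To prove it, use $\E\ln|Z|\le\frac12\ln\E|Z|^2$. Write $|Z|^2$ as a trace over two copies, the second carrying the complex conjugate matrices, and repeat the last argument for $H_2$. Within each copy the terms proportional to $z^2$ or $\bar z^2$ contribute $O(R^2\tau)$, by (\ref{null}) and Lemma 3. The pulses also couple the copies, through terms $|z|^2\tau^{-3}\sigma(t)\otimes\sigma(t')$ with $t,t'\in\{0,\tau,2\tau\}$. Expand these to third order in the times. Every resulting term has zero expectation by Lemma 3, and the remainder is $O(R^2\tau)$. What is left comes from $Q$, the $X_j$ and $W$, and is bounded by a constant $C_1$.

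The third bound is a lower bound at $z=0$. If $\omega$ maximizes $\omega[\alpha'\tilde N+\Delta]$ on $K$ for some real $\alpha'$, then
\begin{equation}\label{b3}
\E\,\cL(Z(0,\alpha,\lambda))\gtrsim\omega[kS_\ell+\alpha\tilde N+\lambda\Delta].
\end{equation}
Denote the right side by $f_0$, and put
\[
f(m)=\E\,\cL(Z(0,\alpha+m\alpha',\lambda+m))-m\,\omega[\alpha'\tilde N+\Delta].
\]
By (\ref{b1}), $f(m)\lesssim C$ with $C$ independent of $m\ge0$. The field term is now $W=W_0+mW_1$. Rearranging $e^W$ into $e^{W_0/2}e^{mW_1}e^{W_0/2}$ changes $f$ by a vanishing error and makes it convex, because $e^{v/2}e^{-\beta H_0}e^{v/2}$ is a positive operator. Consequently $f(m)\lesssim(1-m^{-1})f(0)+m^{-1}f(m^2)$ for $m>1$. So (\ref{b3}) follows on letting $m\to\infty$, once we show for large $m$ that
\begin{equation}\label{large}
f(m)\gtrsim f_0-Cm^{-1/4}.
\end{equation}
In the proof of (\ref{large}), the constants $C$ are independent of $m$.

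Let $\langle\cdot\rangle$ be the expectation over occupation numbers in the state $e^{W/2}e^{-\beta H_0}e^{W/2}/Z_1$, where $Z_1$ is the normalization. Put $\mathcal N=\langle e^v\rangle$. By rearrangement we may replace $Z$ by $Z_1\mathcal N$. We have $\E\mathcal N=\langle\prod_j\cosh\sqrt sX_j\rangle$. A further rearrangement, with (\ref{merge}), (\ref{split}) and (\ref{tangent}), gives
\begin{equation}\label{ann}
\cL(Z_1\E\mathcal N)\gtrsim F(\alpha+m\alpha',\lambda+m)\ge f_0+m\,\omega[\alpha'\tilde N+\Delta].
\end{equation}
It remains to compare $\E\ln\mathcal N$ with $\ln\E\mathcal N$, which we do by the second moment method.

Let $\langle\cdot\rangle_*$ be $\langle\cdot\rangle$ reweighted by $\prod_j\cosh\sqrt sX_j$. The reweighting factor lies between $e^{-CsV}$ and $e^{CsV}$. With primes marking an independent sample,
\[
\frac{\E\mathcal N^2}{(\E\mathcal N)^2}=\Big\langle\!\Big\langle\prod_j(1+\tanh\sqrt sX_j\tanh\sqrt sX_j')\Big\rangle\!\Big\rangle_*\le e^{Cs^2V}\max_A\langle e^A\rangle_* .
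\]
The maximum is over $A=s\sum_jX'_jX_j$. Each such $A$ has the form $s\sum_xw_xn_x$ with $|w_x|\le C$ and $\sum_xw_x=0$. H\"older's inequality, rearrangement and (\ref{merge}) give
\[
\frac{\ln\langle e^A\rangle_*}{sV}\le\frac1{\sqrt m}\Big(C+\frac{\ln\langle e^{\sqrt mA}\rangle}{sV}\Big)\lesssim\frac{C+\varphi(\sqrt m)}{\sqrt m},\qquad
\varphi(\theta)=\frac1{sV}\ln\frac{\Tr e^{-\beta H+W+\theta A}}{\Tr e^{-\beta H+W}} .
\]
In the last step $sQ$ was removed at the cost of its norm. The pairing field in $W$ is at least $sm$. By Lemma 1(b), $\varphi$ is therefore analytic in a disc $|\theta|<m/C$, and there $\re\varphi\le Cm$. We have $\varphi(0)=0$, and $\varphi'(0)=0$ by translation invariance and $\sum w_x=0$. The Borel--Carath\'eodory inequality and the Schwarz lemma give $|\varphi(\theta)|\le C|\theta|^2/m$ in the disc of half the radius. Thus $\varphi(\sqrt m)\le C$.

The Paley--Zygmund inequality now shows that $\mathcal N\ge\frac12\E\mathcal N$ with probability at least $\frac14\exp(-CsV/\sqrt m)$, for small $s$. On the other hand, changing one $\xi_j$ changes $\ln\mathcal N$ by at most $C\sqrt s$. By the bounded-differences inequality \cite{mcd}, $\ln\mathcal N\ge\E\ln\mathcal N+r$ has probability at most $\exp(-r^2/CsV)$. These two statements imply
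\[
(sV)^{-1}(\ln\E\mathcal N-\E\ln\mathcal N)\lesssim Cm^{-1/4}.
\]
With (\ref{ann}), this proves (\ref{large}) and hence (\ref{b3}).

We can now derive the contradiction. Let $\Delta_\pm$ be the largest value of $\omega[\Delta]$ among the $\omega\in K$ with $\omega[\tilde N]=\pm\delta$. The function
\[
\chi(\alpha)=\max(\Delta_++\delta\alpha,\ \Delta_--\delta\alpha)
\]
has a corner at some $\alpha_*$. Fix $\theta=\delta/20$ and $\eta=\delta\theta/5$.

Along $\ell=2^n$, the affine functions $\omega[S_\ell]$ decrease to a limit that equals $\omega[\tilde N]^2$ on ergodic states. By compactness, the maximum of a decreasing sequence of continuous functions on $K$ converges to the maximum of the limit. An upper semicontinuous affine limit attains its maximum at an extreme point. Hence
\[
\lim_{\ell}F(\alpha,1)-k\delta^2\le\max_{\omega\in K}\big\{k(\omega[\tilde N]^2-\delta^2)+\omega[\alpha\tilde N+\Delta]\big\}.
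\]
As $k\to\infty$ the right side decreases to $\chi(\alpha)$. All these functions are $1$-Lipschitz in $\alpha$. We can therefore fix $k$, and then $\ell$, so that
\begin{equation}\label{tent}
F(\alpha,1)\le k\delta^2+\chi(\alpha)+\eta\qquad(|\alpha-\alpha_*|\le1).
\end{equation}

Define
\[
u(z,\alpha)=\E\,\cL(Z(z,\alpha,1))-k\delta^2-\chi(\alpha_*),\qquad h(z)=u(z,\alpha_*+\theta)+u(z,\alpha_*-\theta).
\]
As $\alpha'\to\pm\infty$, the states in (\ref{b3}) satisfy $\omega[\tilde N]\to\pm\delta$ and $\omega[\Delta]\ge\Delta_\pm$. They also satisfy $\omega[S_\ell]\ge\omega[\tilde N]^2$. Thus (\ref{b3}) gives $h(0)\gtrsim2\delta\theta$.

We transfer this bound to a value of $z$ at which Lemma 1 holds. The function $h$ is subharmonic. By (\ref{b2}), $h\lesssim C_2$ on $|z|\le R$ whenever $R^2\tau\le1$, with $C_2$ independent of $R$. The two-constants theorem \cite{ransford} gives
\[
h(0)\lesssim\varpi_R\max_{1\le z\le2}h(z)+(1-\varpi_R)C_2 .
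\]
Here $\varpi_R$ is the harmonic measure, seen from $0$, of the slit $[1,2]$ in the disc of radius $R$. It tends to $1$ as $R\to\infty$. Fix $R$ large. Then fix $\tau\le R^{-2}$ so small that the error term in (\ref{b1}) is at most $\eta/2$. For small $s$ and then large $V$, there is a $z\in[1,2]$ with
\begin{equation}\label{low}
h(z)\ge2\delta\theta-\eta .
\end{equation}

Keep this $z$. Since $h(z)$ is finite, $Z(z,\cdot\,,1)$ is not identically zero for any choice of the signs. By Lemma 1(b), $u(z,\cdot)$ is harmonic in the disc $|\alpha-\alpha_*|<1$. Lemma 1(c), (\ref{b1}), (\ref{tent}) and $\|P_x+P_x^\dagger\|=1$ show that throughout this disc
\[
u(z,\alpha)\le\delta|\re\alpha-\alpha_*|+|\im\alpha|+2\eta<3 .
\]
In particular $u(z,\alpha_*)\le2\eta$. Thus $3-u$ is a positive harmonic function. By (\ref{low}) it is below $3.5$ at one of the points $\alpha_*\pm\theta$, so it is below $4$ at the center by Harnack's inequality. The Poisson formula then bounds its second difference by $16\theta^2/(1-\theta^2)$. We arrive at
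\[
\delta\theta=2\delta\theta-5\eta\le h(z)-2u(z,\alpha_*)\le17\theta^2=\tfrac{17}{20}\,\delta\theta ,
\]
which is impossible. Hence $\delta=0$. A differentiable convex function has a continuous derivative and a strictly convex Legendre transform, so the theorem is proved.

Three comments may be added. (1) Suppose the hopping is bipartite. The particle-hole transformation of the down spins maps $H$ to the half-filled repulsive model with coupling $|U|$ in the field $2\mu-U$, and maps $(\rho-1)/2$ to the magnetization. The magnetization of that model is therefore continuous at every field, in every dimension, for $T>0$. Ghosh's inequality gives this at zero field for $d\le2$. (2) The hopping enters through (\ref{gain}), and the equivalence of all sites enters through $\varphi'(0)=0$. Some such equivalence is to be expected: on bipartite lattices with unequal sublattices, Lieb's theorem \cite{lieb} gives ground states with a whole interval of densities \cite{azn}. (3) The proof gives no modulus of continuity and no bound on the compressibility. It says nothing about $T=0$, or about a transition at which only the energy jumps. The repulsive model away from half filling lies outside Lemma 1, so that part of the assertion in Ref.~\cite{su} is not decided here.

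To conclude, the one-band attractive Hubbard model on $\mathbb Z^d$ does not separate into phases of different density at any filling, coupling or nonzero temperature. This includes the square lattice, with or without further-neighbor hopping, and the cubic lattice at temperatures where superconducting order is expected.

\end{document}
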